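\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[The threshold for critical intermittency]{The threshold for critical intermittency in rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider random compositions of two rational maps with a common fixed point, where the first map has a superattracting fixed point of local degree $d$ that the second sends to the common fixed point. Homburg, Peters and Rabodonandrianandraina proved, under hyperbolicity and non-resonance hypotheses, that orbits are intermittent if the first map has probability $p_0>1/d$. We remove these hypotheses, include $p_0=1/d$, and give a bound of optimal order for the expected number of bursts.

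We also prove a converse. If the maps admit a metric with cone points that satisfies an orbifold condition on average, and the common fixed point is repelling on average, then there is a nontrivial stationary probability measure. This yields a phase transition at exactly $p_0=1/d$ for a class of systems on the sphere, for every $d$. For $d=2$ the threshold is optimal even under all the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks for which probabilities an iterated function system of two rational maps is critically intermittent. We extend the known sufficient condition to its endpoint and to a much larger class of maps. We then show that it is optimal, by constructing stationary measures on the other side of the threshold.

An intermittent time series consists of long, nearly constant stretches separated by short bursts. Pomeau and Manneville \cite{pm80} traced such behavior to local bifurcations. In critical intermittency the cause is a superattracting fixed point of one of the maps. A run of that map brings an orbit extremely close to this point, and the other map then places it extremely close to a common fixed point, from which it needs a long time to escape.

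\subsection{Earlier work on the interval and on the sphere}

The phenomenon was first studied for random logistic maps \cite{c02,agh18}; see also \cite{ad00,as03}. For a class of interval maps with one critical point, Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers \cite{hkrvz22} found the exact threshold. In the case of a single superattracting map, of order $d$ and probability $p_0$, the absolutely continuous stationary measure is finite if and only if $p_0<1/d$. Decay of correlations is treated in \cite{kz22}.

Now let $f_0,f_1$ be rational maps that fix $0$, with multipliers $\mu=f_0'(0)$ and $\nu=f_1'(0)$, and let $G$ be the semigroup they generate. Give $\{0,1\}^{\mathbb N}$ the Bernoulli measure $\PP$ with probabilities $p_0,p_1>0$, and write
\[
z_n=f^n_\omega(z)=f_{\omega_{n-1}}\circ\cdots\circ f_{\omega_0}(z),
\qquad
\chi=p_0\log|\mu|+p_1\log|\nu|.
\]
A measure $m$ is stationary if $m=p_0(f_0)_*m+p_1(f_1)_*m$. Our starting point is the main theorem of Homburg, Peters and Rabodonandrianandraina.

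\begin{theorem}[see \cite{hpr24}]\label{t:hpr}
Assume the following.
\begin{itemize}
\item[(H1)] $|\mu|>1>|\nu|$ and $\chi>0$. The point $\infty$ is fixed by $f_0$ with local degree $d\ge2$, and $f_1(\infty)=0$.
\item[(H2)] $f_0$ is hyperbolic, and iterates of $f_1$ map its other attracting periodic points into the immediate basin of $\infty$.
\item[(H3)] $\{\mu^k\nu^n : k,n\in\mathbb N\}$ is dense in $\mathbb C$.
\item[(H4)] No iterate of $f_1$ maps an attracting periodic point of $f_0$ onto $\infty$, and every $z\ne0,\infty$ is mapped into the immediate basin of $\infty$ by an element of $G$.
\end{itemize}
If $p_0>1/d$, then $\delta_0$ is the only stationary probability measure, and for $\varepsilon>0$ and Lebesgue almost every $z$, almost surely
\begin{enumerate}
\item $z_n\notin B(0,\varepsilon)$ for infinitely many $n$;
\item $\frac1N\#\{0\le n<N : z_n\in B(0,\varepsilon)\}\to1$.
\end{enumerate}
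\end{theorem}

We will refer to these two properties as (1) and (2). In \cite{hpr24} the same conclusion is obtained for the maps $2z+z^2$ and $\lambda z/(1+z)^2$, with $\lambda$ nonreal, $|\lambda|<1$, $\chi>0$ and $p_0>1/2$.

We know of no earlier converse on the sphere. The difficulty is that the backward orbit of $0$ is typically dense, so that a long laminar phase can start anywhere. Moreover, if $0<|\nu|<1$, then $f_1$ has a critical point with an infinite orbit, which does not happen in \cite{hkrvz22}.

\medskip

In section 2 we prove the conclusion of Theorem~\ref{t:hpr} for all $p_0\ge1/d$ and all $z$ outside a countable set (Theorem~\ref{t:inter}). We need neither (H2), (H3), the first half of (H4), nor the inequalities $|\mu|>1>|\nu|$. The expected time spent outside $B(0,\varepsilon)$ up to time $N$ is $O(N^{\log(1/p_0)/\log d})$ for $p_0>1/d$, and $O(N/\log N)$ for $p_0=1/d$. We then give a criterion for the existence of a nontrivial stationary probability measure (Theorem~\ref{t:weight}). Under a condition on the critical values it shows that such a measure exists if and only if $\chi>0$ and $p_0<1/d$ (Theorem~\ref{t:transition}).

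In section 3 we apply this to explicit maps. The threshold and both rates are optimal for every $d$. For $d=2$ we find a pair that satisfies all of (H1)--(H4), and for which the conclusion of Theorem~\ref{t:hpr} fails as soon as $p_0$ drops below $1/2$ (Theorem~\ref{t:sharp}). In section 4 we show that intermittency can occur even if the superattracting point is never mapped to $0$. Remark~\ref{r:open} lists what we leave open.

\section{Iterated function systems on the Riemann sphere}

We write $[z,w]\le1$ for the chordal distance and $\deg_zf$ for the local degree. For a word $u=u_0\cdots u_{n-1}$ we put $f_u=f_{u_{n-1}}\circ\cdots\circ f_{u_0}$. Standard facts from complex dynamics can be found in \cite{m06}.

\medskip

\noindent{\bf Key assumptions.} The rational maps $f_0,f_1$ fix $0$. Their multipliers $\mu,\nu$ are nonzero and not both of modulus one. The point $\infty$ is fixed by $f_0$ with local degree $d\ge2$, and some element of $G$ maps $\infty$ to $0$.

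\medskip

Let $\mathcal B$ be the basin of $\infty$ for $f_0$, and put
\[
K=\{z\in\wC : g(z)\notin\mathcal B\text{ for all }g\in G\}.
\]
This set is compact, forward invariant under both maps, and contains $0$. Hypothesis (H4) implies $K=\{0\}$. Given an open set $U$, we count the bursts by
\[
k_N=k_N(\omega,z)=\#\{0\le n<N : z_n\notin U\}.
\]

\subsection{Critical intermittency}

Put
\[
\alpha=\min\Big\{1,\frac{\log(1/p_0)}{\log d}\Big\},
\qquad
A(x)=\begin{cases}x^\alpha,&\alpha<1,\\ x/\log x,&\alpha=1.\end{cases}
\]

\begin{theorem}\label{t:inter}
Assume $p_0\ge1/d$ or $\chi\le0$. For every open $U\supset K$ there is $C>0$ such that for every $z\in\wC$,
\[
\EE k_N\le CA(N)\quad(N\ge3),
\qquad
\limsup_{N\to\infty}\frac{k_N}{A(N)(\log\log N)^{1-\alpha}}\le C\quad\text{a.s.}
\]
Every stationary probability measure is carried by $K$.

In particular, if $K=\{0\}$, then $\delta_0$ is the only stationary probability measure and {\rm(2)} holds almost surely for every $z$. If in addition $\chi\ge0$, then {\rm(1)} holds almost surely for every $z$ outside the countable set $\bigcup_{g\in G}g^{-1}(0)$.
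\end{theorem}

The proof is a quantitative version of the excursion arguments in \cite{c02,as03,agh18,hpr24}. It needs a local lemma, which has counterparts for interval maps in \cite{as03,gh17}.

\begin{lemma}\label{l:local}
Let $r>0$ be sufficiently small.
\begin{itemize}
\item[(a)] If $\chi\ge0$ and no element of $G$ maps $z$ to $0$, then almost surely $z_n\not\to0$.
\item[(b)] If $\chi\le0$, there is $c>0$ such that for $|z|\le r/9$ the exit time $T$ from $B(0,r)$ satisfies $\PP(T>t)\ge c/t$ for all $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi_\pm(z)=-\log|z|\pm|z|^{1/2}$ and $\kappa=p_0|\mu|^{1/2}+p_1|\nu|^{1/2}-1$. Then
\[
p_0\varphi_\pm(f_0(z))+p_1\varphi_\pm(f_1(z))-\varphi_\pm(z)=-\chi\pm\kappa|z|^{1/2}+O(|z|).
\]
If $\chi=0$, then $|\mu|\ne|\nu|$, and $\kappa>0$ by strict convexity of the exponential. So up to the exit time from a small punctured disc, $\varphi_-(z_n)$ is a supermartingale if $\chi\ge0$, and $\varphi_+(z_n)$ is a submartingale if $\chi\le0$.

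A supermartingale that is bounded below almost surely does not tend to $+\infty$. Applying this from each starting time gives (a).

In (b) we may assume that $z\ne0$ and that $t$ is an integer. The increments of $\varphi_+(z_n)$ up to time $T$ are bounded by a constant $C$, and $\varphi_+(z_T)\le1-\log r\le\varphi_+(z)-1$. Hence
\[
0\le\EE\varphi_+(z_{\min(T,t)})-\varphi_+(z)\le-\PP(T\le t)+Ct\,\PP(T>t),
\]
so that $\PP(T>t)\ge1/(1+Ct)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inter}]
Take a small $r$ with $B(0,r)\subset U$. B\"ottcher's theorem gives an open neighborhood $W$ of $\infty$ with $f_0(W)\subset W$ and $[f_0^j(z),\infty]\le e^{-d^j}$ for $z\in W$ and $j\ge0$. Each point of the compact set $\wC\setminus U$ is mapped into $W$ by some word, and finitely many words suffice. Appending zeros, we obtain words $u(z)$ of a common length $\ell$, depending measurably on $z\notin U$, with $f_{u(z)}(z)\in W$. Fix a word $w$ with $f_w(\infty)=0$. As $f_0$ fixes $\infty$, we may assume that $w$ begins with $1$.

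We divide the orbit into trials. The first trial starts at the first time $\tau_1\ge0$ at which the orbit is outside $U$. The trial starting at $\tau_i$ consists of $\ell$ symbols, then a maximal run of $J_i\ge0$ zeros, and then $|w|$ further symbols. The next trial starts at the first time $\tau_{i+1}\ge\tau_i+\ell+J_i+|w|$ at which the orbit is outside $U$. These times may be infinite. Call trial $i$ successful if its symbols are $u(z_{\tau_i})0^{J_i}w$. Write $\PP_i$ and $\EE_i$ for conditioning on the past at a finite time $\tau_i$. Then
\begin{equation}\label{e:success}
\PP_i(J_i=j)=p_1p_0^j,\qquad
\PP_i(\text{success and }J_i=j)\ge qp_0^j,
\end{equation}
where $q=\min(p_0,p_1)^{\ell+|w|}$.

We claim that $\Delta_i=\tau_{i+1}-\tau_i$ satisfies
\begin{equation}\label{e:tail}
\PP_i(\Delta_i>t)\ge c_1t^{-\alpha}\qquad(t\ge1).
\end{equation}
A successful trial ends at distance $O(e^{-d^{J_i}})$ from $0$. Both maps are Lipschitz and fix $0$, so then $\Delta_i\ge c_0d^{J_i}$ for a constant $c_0\in(0,1)$. If $p_0\ge1/d$, then $p_0=d^{-\alpha}$, and \eqref{e:tail} follows from \eqref{e:success} for the least $j$ with $c_0d^j>t$. Otherwise $\chi\le0$ and $\alpha=1$. In that case fix $j$ so large that a success with $J_i=j$ ends in $B(0,r/9)$, and apply Lemma~\ref{l:local}(b).

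For $0<s\le1/3$ we deduce
\[
1-\EE_ie^{-s\Delta_i}=\int_0^\infty se^{-st}\,\PP_i(\Delta_i>t)\,dt
\ge\frac{c_1s}{e}\int_1^{1/s}t^{-\alpha}\,dt\ge\frac{c_2}{A(1/s)}.
\]
Let $M_N$ be the number of trials that start before time $N$. Then
\begin{equation}\label{e:chernoff}
\PP(M_N>k)\le e^{sN}\,\EE e^{-s\tau_{k+1}}\le\exp\big(sN-c_2k/A(1/s)\big).
\end{equation}
Taking $s=1/N$ and summing over $k$ gives $\EE M_N=O(A(N))$. Next take
\[
s=\frac{\log\log N}{N},\qquad
k=\Big\lceil\frac{3}{c_2}A(1/s)\log\log N\Big\rceil\sim\frac3{c_2}A(N)(\log\log N)^{1-\alpha}.
\]
The right side of \eqref{e:chernoff} is then at most $(\log N)^{-2}$, which is summable along $N=2^n$. The Borel--Cantelli lemma and monotonicity give the stated almost sure bound with $M_N$ in place of $k_N$.

Every time at which the orbit is outside $U$ belongs to a trial, so
\[
k_N\le\sum_{i\le M_N}(\ell+|w|+J_i).
\]
The event $\{i\le M_N\}$ is determined at time $\tau_i$, and therefore $\EE k_N=O(\EE M_N)$. The $J_i$ are independent with a common geometric law; if there are only finitely many trials, we extend the sequence by independent copies. The law of large numbers now gives the almost sure bound for $k_N$. None of the constants depends on $z$.

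A stationary probability measure $m$ satisfies $Nm(\wC\setminus U)=\int\EE k_N\,dm=o(N)$. Thus $m(U)=1$ for all open $U\supset K$, and $m(K)=1$.

It remains to prove (1) when $K=\{0\}$ and $\chi\ge0$. By Lemma~\ref{l:local}(a), almost surely there are infinitely many trials for one of the sets $U=B(0,1/n)$. By \eqref{e:success} and the conditional Borel--Cantelli lemma, there are then successes with arbitrarily large $J_i$. So the orbit accumulates at $\infty$.
\end{proof}

\begin{remark}
Uniqueness of $\delta_0$ requires some condition on $K$, because a second common fixed point carries a stationary measure of its own. By Theorem~\ref{t:inter}, stationary measures on $K$ are the only obstruction.
\end{remark}

\subsection{Stationary measures below the threshold}

For a function $h$ on $\wC$ put
\[
Lh(z)=p_0\deg_z(f_0)\,h(f_0(z))+p_1\deg_z(f_1)\,h(f_1(z)).
\]
A \emph{weight} is a function $h:\wC\to(0,1]$ that equals $1$ outside a finite set and satisfies $Lh\le h$. This is a finite system of linear inequalities, since $Lh(z)\le h(z)$ is automatic if $h(z)=1$ and $z$ is critical for neither map.

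One should think of $2\pi h(z)$ as a cone angle at $z$. For a single map, $Lh\le h$ is the inequality satisfied by the orbifold metrics of Thurston, Douady and Hubbard, see \cite[\S19]{m06}. We require it only on average, which allows critical points with infinite orbits.

\begin{theorem}\label{t:weight}
Assume that $\chi>0$ and that a weight exists. Then there is a stationary probability measure $m$ with $m(\{0\})=0$. Moreover, there are $c>0$ and a disc $U=B(0,r)$ such that for Lebesgue almost every $z$, almost surely
\[
\limsup_{N\to\infty}k_N/N\ge c.
\]
In particular, {\rm(2)} fails almost everywhere.
\end{theorem}

The proof is in the spirit of Ruelle's inequality \cite{r78}. An orbit that stays mostly near $0$ is expanded exponentially in the cone metric. But the maps are injective near $0$, and the sphere has finite area, so there is little room for such orbits.

\begin{proof}
Let $h$ be a weight and put $\rho(z)=\prod_a[z,a]^{h(a)-1}$, a finite product. Let $\sigma$ be $\rho^2$ times spherical area. This measure is finite because $h>0$. For $g\in G$, let $g^\#$ be the norm of the derivative in the spherical metric, and put
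\[
\|Dg(z)\|=g^\#(z)\,\rho(g(z))/\rho(z).
\]
This quantity is positive and continuous outside a finite set, and it obeys the chain rule. For any $a\in\wC$, comparing orders of vanishing gives
\[
\log\|Df_i(z)\|=\big(\deg_a(f_i)\,h(f_i(a))-h(a)\big)\log[z,a]+O(1)\qquad(z\to a).
\]
Hence $\psi=p_0\log\|Df_0\|+p_1\log\|Df_1\|$ satisfies
\[
\psi(z)=\big(Lh(a)-h(a)\big)\log[z,a]+O(1)\qquad(z\to a).
\]
The first term is nonnegative, so by compactness $\psi$ is bounded below. As $z\to0$ we have $\|Df_i(z)\|\to|f_i'(0)|^{h(0)}$, and so $\psi(z)\to h(0)\chi$. Put $\gamma=h(0)\chi/2$. We can choose a disc $U=B(0,r)$ on which both maps are injective, and a constant $C>0$, such that
\begin{equation}\label{e:psi}
\psi\ge\gamma-C\,\mathbf 1_{\wC\setminus U}.
\end{equation}

Let $D=\max_i\deg f_i$ and fix $s\in(0,1)$ with $Ds\le\gamma$. Under either map a point has at most one preimage in $U$ and at most $D$ outside $U$. By induction, for every $\omega$ and $y$,
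\[
\sum_{z:\,f^N_\omega(z)=y}s^{k_N(\omega,z)}\le(1+Ds)^N\le e^{\gamma N}.
\]
The change of variables formula turns this into
\begin{equation}\label{e:area}
\int s^{k_N}\|Df^N_\omega\|^2\,d\sigma\le e^{\gamma N}\sigma(\wC).
\end{equation}

Let $S\subset\wC$ have positive area. Write $\EE_S$ for the expectation when $z$ is chosen independently of $\omega$ with law $\sigma|_S/\sigma(S)$. The functions $\log\|Df_i\|\circ f_u$ have finitely many logarithmic singularities, so they are $\sigma$-integrable. Jensen's inequality and \eqref{e:area} give
\[
2\,\EE_S\log\|Df^N_\omega\|\le\gamma N+\log(1/s)\,\EE_Sk_N+\log\frac{\sigma(\wC)}{\sigma(S)}.
\]
On the other hand, $\omega_n$ is independent of $z_n$, so \eqref{e:psi} gives
\[
\EE_S\log\|Df^N_\omega\|=\sum_{n<N}\EE_S\psi(z_n)\ge\gamma N-C\,\EE_Sk_N.
\]
Together these yield
\begin{equation}\label{e:positive}
\liminf_{N\to\infty}\frac{\EE_Sk_N}{N}\ge c:=\frac{\gamma}{2C+\log(1/s)}.
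\end{equation}

Take a weak limit of the averaged laws of $z_0,\ldots,z_{N-1}$. It is stationary, and by \eqref{e:positive} it gives mass at least $c$ to the closed set $\wC\setminus U$. Since $\delta_0$ is stationary, removing the atom at $0$ and normalizing gives $m$.

Finally let $Y=\limsup k_N/N$ and $\overline Y(z)=\EE Y(\cdot,z)$. By Fatou's lemma and \eqref{e:positive}, $\EE_SY\ge c$ for every $S$. So $\overline Y\ge c$ almost everywhere. Preimages of null sets under rational maps are null, hence for almost every $z$ we have $\overline Y\ge c$ on the whole $G$-orbit of $z$. For such $z$,
\[
\EE(Y\mid\omega_0,\ldots,\omega_{n-1})=\overline Y(z_n)\ge c,
\]
and martingale convergence gives $Y\ge c$ almost surely.
\end{proof}

The threshold $1/d$ enters through the inequality $Lh\le h$ at $\infty$.

\begin{lemma}\label{l:cusps}
Assume $f_1(\infty)=0$ and $p_0<1/d$. Let $h:\wC\to[0,1]$ equal $1$ outside a finite set and vanish exactly on $\{0,\infty\}$. Suppose that $Lh\le h$, with strict inequality at each $z\ne0,\infty$ that is mapped into $\{0,\infty\}$ by $f_0$ or $f_1$. Then a weight exists.
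\end{lemma}

\begin{proof}
Redefine $h(\infty)=\eta$ and $h(0)=\eta^2$, with $\eta>0$ small. Then $Lh(0)=h(0)$ and $Lh(\infty)=p_0d\eta+O(\eta^2)<\eta$. The only other inequalities affected are finitely many strict ones.
\end{proof}

We obtain a counterpart on the sphere of the phase transition in \cite{hkrvz22}.

\begin{theorem}\label{t:transition}
Let $V$ be the set of critical values of $f_0$ and $f_1$ other than $0$ and $\infty$. Assume that $f_1(\infty)=0$, that $f_1(V)\subset\{0,\infty\}$, and that $\deg_zf_i\le d$ whenever $f_i(z)\in V$. If $\chi>0$ and $p_0<1/d$, then the conclusions of Theorem~\ref{t:weight} hold.

Consequently, if also $K=\{0\}$, there is a stationary probability measure other than $\delta_0$ if and only if
\[
\chi>0\quad\text{and}\quad p_0<1/d.
\]
\end{theorem}

\begin{proof}
Put $h=0$ on $\{0,\infty\}$, $h=1/d$ on $V$, and $h=1$ elsewhere. Then $\deg_z(f_i)h(f_i(z))\le1$ for all $z$ and $i$. So $Lh(z)\le1$, with strict inequality if one of the images of $z$ is $0$ or $\infty$. For $z\in V$ we have $Lh(z)\le p_0<1/d$. Now apply Lemma~\ref{l:cusps} and Theorem~\ref{t:weight}. The remaining implication is Theorem~\ref{t:inter}.
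\end{proof}

\section{Explicit examples}

All examples in this section belong to the family
\begin{equation}\label{e:family}
f_0(z)=(1+az)^d-1,\qquad f_1(z)=\frac{\lambda z}{(1+z)^2},\qquad a,\lambda\ne0.
\end{equation}
Here $\mu=ad$, $\nu=\lambda$ and $f_1(\infty)=0$. The finite critical point $-1/a$ of $f_0$ has value $-1$. The critical points $-1$ and $1$ of $f_1$ have values $\infty$ and $\lambda/4$.

\subsection{A complete phase transition}

\begin{theorem}\label{t:lattes}
Let $d\ge2$, $\lambda=-4$ and $|a|\ge3$. If $p_0\ge1/d$, the conclusion of Theorem~\ref{t:hpr} holds. If $p_0<1/d$, there is a stationary probability measure without an atom at $0$, and {\rm(2)} fails almost everywhere.
\end{theorem}

\begin{proof}
For $|z|\ge1$ we have $|f_0(z)|\ge4|z|^2-1\ge3|z|$, so $K$ lies in the open unit disc. For $0<|z|<1$ we have $|f_1(z)|>|z|$. Hence a point of $K$ of maximal modulus is $0$, and $K=\{0\}$. Also $\chi>0$, $V=\{-1\}$ and $f_1(-1)=\infty$. Apply Theorems~\ref{t:inter} and~\ref{t:transition}.
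\end{proof}

\subsection{Optimal rates}

For $a=1$ and $d=2$, \eqref{e:family} is the example of \cite{hpr24}. The next lemma shows that Theorem~\ref{t:inter} applies to it, with $K=\{0\}$, for all $\lambda\ne0,1$ and all $p_0\ge1/2$.

\begin{lemma}\label{l:kernel}
Let $a=1$. Then $K=\{0\}$ if $|\lambda|\ne1$. If $d=2$, this holds for all $\lambda\ne1$.
\end{lemma}

\begin{proof}
Points inside the circle $\Gamma=\{|1+z|=1\}$ converge to $-1$ under $f_0$, and $-1\notin K$. Points outside lie in $\mathcal B$. So $K\subset\Gamma$. On $\Gamma$ we have $|f_1(z)|=|\lambda||z|$, which settles the case $|\lambda|>1$.

Suppose that $|\lambda|<1$ and $K\ne\{0\}$. Then $K$ is infinite, and $f_1(\Gamma)\subset\Gamma$ by analyticity. As $f_1$ has no critical point on $\Gamma$, it maps $\Gamma$ onto $\Gamma$. This contradicts $|f_1|\le2|\lambda|<2$ on $\Gamma$.

Now let $|\lambda|=1$, $\lambda\ne1$ and $d=2$. The set $X=1+K$ is closed under squaring. For $z\in K\setminus\{0\}$ we have $f_1(z)\in\{z,\bar z\}$, which for $w=1+z$ reads $w^2=\lambda$ or $w=-\lambda$. In the first case $\lambda\in X\setminus\{1\}$, so $\lambda^2=\lambda$ or $\lambda=-\lambda$, which is absurd. Hence $X\subset\{1,-\lambda\}$. If $-\lambda\in X$, then $\lambda^2\in\{1,-\lambda\}$, so $-\lambda=1$.
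\end{proof}

For $0<\lambda<1$ and $\chi>0$ these maps satisfy (H1) and (H2), and the positive real axis is invariant. An elementary argument on this axis gives matching lower bounds.

\begin{theorem}\label{t:rates}
Let $a=1$, $d\ge2$, $0<\lambda<1$ and $\chi>0$. Let $U=B(0,r)$ with $r$ small, and let $z\in[r,1]$. There is $c>0$ such that for $N\ge3$,
\[
\EE k_N\ge cA(N)\ \text{ if }p_0\ge1/d,\qquad
\EE k_N\ge cN\ \text{ if }p_0<1/d.
\]
In the second case there is a stationary probability measure other than $\delta_0$.
\end{theorem}

\begin{proof}
Choose $r$ so that $f_0(r)\le1$ and $\sum_ip_i\log f_i(x)\ge\log x+\chi/2$ on $(0,r)$. An orbit that starts at $x\in(0,r)$ leaves $(0,r)$ through $I=[r,1]$. By optional stopping, the expected time this takes is at most $(2/\chi)\log(1/x)$.

For $x\in I$ we have $r\le f_0^j(x)\le2^{d^j}$, and therefore $e^{-Cd^j}\le f_1(f_0^j(x))\le1/4$. So if $\omega$ begins with $0^j1$, the return time $R$ to $I$ has conditional expectation at most $C'd^j$. Uniformly in $x\in I$,
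\[
\EE\min(R,N)\le S_N:=\sum_{j\ge0}p_0^j\min(C'd^j,N).
\]
The sum $S_N$ is bounded if $p_0<1/d$, and is $O(N/A(N))$ otherwise. The excursions from $I$ that start before time $N$ cover $[0,N)$, and there are at most $k_N$ of them. The Markov property gives $N\le S_N\,\EE k_N$. The stationary measure is obtained as in the proof of Theorem~\ref{t:weight}.
\end{proof}

\subsection{A non-resonant example of degree $2$}

The maps of Theorem~\ref{t:lattes} violate (H1), and those of Theorem~\ref{t:rates} violate (H3). To show that Theorem~\ref{t:hpr} itself cannot be extended below $1/2$, take $a=-2$ and $d=2$:
\begin{equation}\label{e:quadratic}
f_0(z)=4z(z-1),\qquad f_1(z)=\frac{\lambda z}{(1+z)^2},\qquad
\lambda\in\Lambda=\{\tfrac14<|\lambda|<1\}\setminus\mathbb R.
\end{equation}
The critical orbit $\frac12\mapsto-1\mapsto8\mapsto\cdots$ of $f_0$ escapes. So $f_0$ is hyperbolic, $\infty$ is its only attractor, and the connected set $\mathcal B$ is the complement of the Julia set $\mathcal J$. The interval $[-\frac14,\frac54]$ is backward invariant under $f_0$, so it contains $\mathcal J$. We have $-\frac14\in\mathcal J$, since this point is mapped to the repelling fixed point $\frac54$. As $f_1$ maps $\mathcal J\setminus\{0\}$ off the real axis, $K=\{0\}$. Finally, $\chi$ increases with $p_0$ and is positive at $p_0=1/2$. Thus (H1), (H2) and (H4) hold for all $p_0>\frac12-\delta$, if $\delta=\delta(\lambda)>0$ is small.

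\begin{theorem}\label{t:sharp}
There is a dense set of $\lambda\in\Lambda$ for which the system \eqref{e:quadratic} has the following properties, for some $\delta>0$.
\begin{itemize}
\item[(a)] For $p_0\ge\frac12$ the conclusion of Theorem~\ref{t:hpr} holds.
\item[(b)] For $\frac12-\delta<p_0<\frac12$ there is a stationary probability measure without an atom at $0$, and {\rm(2)} fails almost everywhere.
\end{itemize}
This set contains a parameter for which all of {\rm(H1)--(H4)} hold.
\end{theorem}

Call $\lambda\in\Lambda$ \emph{special} if $f_1(f_u(\lambda/4))=-1$ for some word $u$. By Theorems~\ref{t:inter} and~\ref{t:weight}, it suffices to prove the next three lemmas.

\begin{lemma}\label{l:special}
If $\lambda$ is special, a weight exists for all $p_0<1/2$ sufficiently close to $1/2$.
\end{lemma}

\begin{proof}
Let $\frac14<p_0<\frac12$. Put $h_0(0)=h_0(\infty)=0$, $h_0(-1)=\frac12$, and $h_0=1$ elsewhere. We have $\deg_z(f_i)h_0(f_i(z))\le1$ unless $i=1$ and $z=1$. Also $Lh_0(-1)\le p_0<\frac12$. So $Lh_0\le h_0$ except at the critical point $1$. We repair this by lowering $h_0$ along a path from the critical value $\lambda/4$ to $-1$.

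Take a shortest sequence $x_0=\lambda/4,x_1,\ldots,x_{k-1}$ with $x_{j+1}\in\{f_0(x_j),f_1(x_j)\}$ and $f_1(x_{k-1})=-1$. Its points are distinct and avoid the invariant set $\{0,\infty\}$. They also avoid $1$, whose images are $0$ and $x_0$. Put
\[
h=h_0-\sum_{j=0}^{k-1}4^{j-k}\,\mathbf 1_{\{x_j\}}.
\]
Then $h>0$ outside $\{0,\infty\}$. At points other than $1$ and the $x_j$ we have $Lh\le Lh_0\le h_0=h$. For $j<k-1$,
\[
Lh(x_j)\le Lh_0(x_j)-p_04^{j+1-k}<h(x_j).
\]
Since $x_{k-1}\ne\pm1$, we have $Lh(x_{k-1})\le p_0+p_1/2<\frac34=h(x_{k-1})$. Finally $f_0(1)=0$, so
\[
Lh(1)=2p_1(1-4^{-k})<1=h(1)
\]
for $p_0$ close to $1/2$. The only points outside $\{0,\infty\}$ with an image in $\{0,\infty\}$ are $\pm1$, and the inequality is strict at both. Lemma~\ref{l:cusps} applies.
\end{proof}

\begin{lemma}\label{l:dense}
Special parameters are dense in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that a disc around $\lambda_0$ contains none. There the functions $\lambda\mapsto f_u(\lambda/4)$ omit the two points of $f_1^{-1}(-1)$ and their four preimages under $f_0$. On a smaller disc they thus omit three holomorphic functions with disjoint graphs. By Montel's theorem they form a normal family.

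The basin of $0$ for $f_1$ contains a critical point with an infinite orbit, and this must be $1$. So $f_1^n(\lambda/4)/\lambda^n$ has a finite nonzero limit for each $\lambda\in\Lambda$. Fix a small $\eta>0$ and choose $k_n$ with $\eta/4<4^{k_n}|\lambda_0|^n\le\eta$. Linearizing $f_0$ at $0$, we see that $f_0^{k_n}(f_1^n(\lambda/4))$ stays away from $0$ for $\lambda=\lambda_0$, but tends to $0$ for $|\lambda|<|\lambda_0|$. This contradicts normality.
\end{proof}

There are only countably many special parameters, so (H3) does not follow from the fact that it holds almost everywhere. We use two results from number theory.

The first is equidistribution of small points \cite{br06,frl06}. Let $\hgt$ be the Weil height and $\widehat{\hgt}$ the canonical height of $f_0$, so that $\widehat{\hgt}=\hgt+O(1)$ and $\widehat{\hgt}\circ f_0=2\,\widehat{\hgt}$. If $y_n$ are distinct algebraic numbers with $\widehat{\hgt}(y_n)\to0$, then their Galois orbits equidistribute with respect to the measure of maximal entropy of $f_0$. The support of this measure is $\mathcal J$.

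The second is the six exponentials theorem \cite[Chapter II]{l66}. If $x_1,x_2$ are linearly independent over $\mathbb Q$, and so are $t_1,t_2,t_3$, then one of the numbers $e^{x_it_j}$ is transcendental. Its use in density questions is classical, see \cite{w95}.

\begin{lemma}\label{l:nonresonant}
Some special parameter satisfies {\rm(H3)}.
\end{lemma}

\begin{proof}
Write $\lambda=4s/(2-s)$, so that $s=2\lambda/(4+\lambda)$ and $f_1(\lambda/4)=s^2$. For odd $n$ put
\[
Z_n(s)=f_0^n(s^2),\qquad Q_n=4sZ_n+(2-s)(1+Z_n)^2\in\mathbb Z[s].
\]
We have $Q_n(0)=2$ and $Q_n(2)=8f_0^n(4)\ne0$. At a root of $Q_n$ we therefore have $\lambda\ne0,\infty$ and $Z_n\ne0,-1$, and
\begin{equation}\label{e:relation}
\lambda=-(1+Z_n)^2/Z_n.
\end{equation}
This says that $f_1(Z_n)=-1$. So a root gives a special parameter whenever $\lambda\in\Lambda$.

\medskip
\noindent{\bf Step 1: choice of a root.} Modulo $3$ we have $f_0^j(4)\equiv0$ for $j\ge1$, $f_0'(4)\equiv1$ and $f_0'(0)\equiv-1$. Hence $Z_n'(2)\equiv(-1)^{n-1}=1$, and
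\[
Q_n(2)\equiv0,\qquad Q_n'(2)\equiv8Z_n'(2)-1\equiv1\pmod 3.
\]
Up to sign, the leading and constant coefficients of $Q_n$ are powers of $2$. So all roots of $Q_n$ in $\overline{\mathbb Q}_3$ are units, and exactly one of them, $s_n$, reduces to $2$. Put $\lambda_n=4s_n/(2-s_n)$. Then exactly one of the conjugates of $\lambda_n$ over $\mathbb Q$ fails to be a unit in $\overline{\mathbb Q}_3$.

\medskip
\noindent{\bf Step 2: conjugates in $\Lambda$.} No number $s$ is a root of three different $Q_n$. Otherwise two of the values $Z_n(s)$ would coincide by \eqref{e:relation}, giving a nonzero periodic point $Z$ of $f_0$. In a $2$-adic absolute value, $|f_0(z)|_2=|z|_2|z-1|_2/4$. This is less than $|z|_2$ if $0<|z|_2<4$, and greater if $|z|_2>4$. So $|Z|_2=4$, whence $|\lambda|_2=4$ and $|s|_2=1/2$. But then the orbit of $s^2$ cannot reach $Z$.

By \eqref{e:relation}, $\hgt(s_n^2)=2\hgt(\lambda_n)+O(1)=4\hgt(Z_n(s_n))+O(1)$. That is,
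\[
\widehat{\hgt}(s_n^2)=2^{n+2}\,\widehat{\hgt}(s_n^2)+O(1),
\]
so $\widehat{\hgt}(s_n^2)\to0$. By Northcott's finiteness theorem the degree of $\lambda_n$ tends to infinity. By equidistribution, there are conjugates of $s_n^2$ in $\mathbb C$ that converge to $-\frac14\in\mathcal J$. The corresponding conjugates of $\lambda_n$ approach the two points $(-4\pm16i)/17$, which lie in $\Lambda$. We thus find special parameters $\lambda,\lambda'$ of different degrees $b,b'$, each conjugate to some $\lambda_n$.

\medskip
\noindent{\bf Step 3: non-resonance.} Take a Galois number field in $\mathbb C$ that contains $\lambda$ and $\lambda'$, and consider its embeddings into $\overline{\mathbb Q}_3$. By Step~1, a proportion $1/b$ of them send $\lambda$ to a non-unit. The same holds for $\bar\lambda$, and the two sets of embeddings are disjoint because $\lambda\ne\bar\lambda$. It follows that $\lambda/\bar\lambda$ is not a root of unity, and that $|\lambda|^2$ is a non-unit for a proportion exactly $2/b$ of the embeddings. The same statements hold for $\lambda'$ and $b'$. Since $b\ne b'$, the numbers $4,|\lambda|^2,|\lambda'|^2$ are multiplicatively independent.

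So $1$, $t=\log|\lambda|/\log4$ and $t'=\log|\lambda'|/\log4$ are linearly independent over $\mathbb Q$. Apply the six exponentials theorem with $x_1=\log4$ and $x_2=2\pi i$. One of $e^{2\pi it}$ and $e^{2\pi it'}$ is transcendental, say the first. The number $\theta=(\arg\lambda)/2\pi$ is irrational and $e^{2\pi i\theta}$ is algebraic. Hence $1,t,\theta$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, every tail of the sequence $\lambda^n$ is dense in the torus $\mathbb C^*/16^{\mathbb Z}$. As $|\lambda|<1$, the numbers $16^k\lambda^n=\mu^{2k}\nu^n$ with $k,n\in\mathbb N$ are dense in $\mathbb C$.
\end{proof}

This completes the proof of Theorem~\ref{t:sharp}.

\begin{remark}\label{r:open}
We have shown that $1/d$ is the best constant in Theorem~\ref{t:inter} for every $d$. Under all of (H1)--(H4) we have shown this only for $d=2$. We also do not determine the threshold of every individual pair. In particular, the case $a=1$, $d=2$ with $\lambda$ nonreal, $|\lambda|<1$, $\chi>0$ and $p_0<1/2$ remains open. Nor do we decide whether the measures of Theorem~\ref{t:weight} are unique or absolutely continuous. The general regularity theory of \cite{gkm22} concerns invertible maps, and it fails for smooth non-invertible ones \cite{gk26}.
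\end{remark}

\section{Intermittency without a connection}

So far some element of $G$ has mapped the superattracting fixed point onto $0$. A Baire category argument shows that intermittency can occur without such a connection. Let $P(z)=(1+3z)^d-1$ and $M_b(z)=z/(1-bz)$, and consider
\[
f_0=M_b^{-1}\circ P\circ M_b,\qquad f_1(z)=-\frac{4z}{(1+z)^2}.
\]
The point $0$ is repelling for both maps, and $1/b$ is a fixed point of $f_0$ of local degree $d$.

\begin{theorem}\label{t:generic}
Let $p_0\ge1/d$. For a residual set of $b$ in a disc around $0$, no element of $G$ maps $1/b$ to $0$, and yet $\delta_0$ is the only stationary probability measure. For these $b$, for $0<\varepsilon\le1$ and for all but countably many $z$, properties {\rm(1)} and {\rm(2)} hold almost surely.
\end{theorem}

\begin{proof}
For small $|b|$, the map $f_0$ sends the closed disc $\{|z|\ge1\}\cup\{\infty\}$ into its interior. By the Schwarz lemma this disc lies in the basin of $1/b$. Define $K$ using this basin. As in the proof of Theorem~\ref{t:lattes}, $K=\{0\}$.

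The critical points of $f_1$ satisfy $1\mapsto-1\mapsto\infty\mapsto0$, so its Julia set is $\wC$. Hence for a dense set of $b$ an iterate of $f_1$ maps $1/b$ to $0$. For these parameters Theorem~\ref{t:inter} applies after conjugation by $M_b$. It shows that
\[
\Phi_N(b)=\max_{z\in\wC}\frac1N\sum_{n<N}\EE\,[z_n,0]
\]
tends to $0$. Each $\Phi_N$ is continuous, so $\{b:\inf_N\Phi_N(b)=0\}$ is a dense $G_\delta$ set. Every stationary probability measure satisfies $\int[z,0]\,dm\le\Phi_N(b)$ for all $N$. On this set of parameters it therefore equals $\delta_0$.

By Breiman's law of large numbers \cite{b60}, uniqueness implies that for every $z$ the empirical measures of the orbit converge almost surely to $\delta_0$. This is (2). Lemma~\ref{l:local}(a) uses only the assumptions at $0$. It shows that for all but countably many $z$ the orbit almost surely does not converge to $0$. Since $K=\{0\}$, from outside any neighborhood of $0$ a word of bounded length leads into $\{|z|>1\}$. The conditional Borel--Cantelli lemma now gives (1).

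Finally, for each word $u$ the function $b\mapsto f_u(1/b)$ is rational. It is not identically zero, because for $1/b=-1+2i$ both maps fix $1/b$. So only countably many $b$ have a connection, and we remove them.
\end{proof}

\end{document}
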